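\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[The exact remainder of measurable sets]{The exact remainder of measurable sets for the continuous irrational rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every dimension, how far the time spent by a typical line on the torus in an arbitrary measurable set can deviate from its mean. In dimension two, for every set, every starting point and almost every slope, the error up to time $T$ is $o(\sqrt{\log T}\log\log T)$, and no function of smaller order will do. This is the sharp form of Beck's superuniformity theorem. In dimension $d\geq3$, for nondecreasing $\psi$, the error is $o(T^{(d-2)/(2d-2)}\psi(T))$ for every set and almost every slope if and only if $\int^\infty \psi(T)^{2-2d}\,dT/T$ converges. The upper bounds hold for all square-integrable functions. They rest on the theorem of Lacey and Li on the directional Hilbert transform.
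\end{abstract}

\maketitle

\section{Introduction}
This paper is about the time that a straight line on the torus spends in an arbitrary measurable set. Throughout, $d=n+1\geq2$, $\bt^d=\br^d/\bz^d$, and $\lambda$ is Lebesgue measure.

\begin{definition}
The continuous rotation with slope $\alpha\in\br^n$ and starting point $\vx\in\bt^d$ is the curve $X(t)=\vx+t(1,\alpha)$, $t\geq0$, on $\bt^d$.
\end{definition}

\begin{definition}
The error of $f\in L^2(\bt^d)$ along this curve is
\[
\Delta_T(f,\alpha,\vx)=\int_1^T f(X(t))\,dt-(T-1)\int_{\bt^d}f\,d\lambda .
\]
For a measurable set $S$ we put $\Delta_T(S,\alpha,\vx)=\Delta_T(\chi_S,\alpha,\vx)$, and we call $S$ a bounded remainder set if this is bounded in $T$.
\end{definition}

We start the integral at $t=1$ because an unbounded $f$ need not be integrable along any ray near $\vx$. For bounded $f$ this changes the error by $O(1)$ only.

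In 1923 Khinchin \cite{khinchin1} asked whether the sequence $(k\alpha)_{k\geq1}$ visits a given measurable subset of the circle with the right frequency for almost every $\alpha$. Marstrand \cite{marstrand} showed that it need not. Beck discovered that in continuous time the answer is positive, with a very small error. We quote his result following \cite{borda}.

\begin{theorem*}[Beck \cite{beck}]
Let $f\in L^2(\bt^d)$, $\vx\in\bt^d$ and $\varepsilon>0$. Then for almost every $\alpha$,
\[
\Delta_T(f,\alpha,\vx)=o\big(T^{\frac{d-2}{2d-2}}(\log T)^{3+\varepsilon}\big).
\]
The statement becomes false if the logarithmic factor is removed.
\end{theorem*}

For $d=2$ the power of $T$ disappears, a phenomenon that Beck named superuniformity. Later improvements all assume some regularity of the set. Grepstad and Larcher \cite{gl} proved that polygons and smooth convex sets of positive curvature have bounded remainder for almost every slope. Borda \cite{borda} obtained bounded remainder for algebraic slopes and suitable polytopes in every dimension. Goering and Weiss \cite{gw} proved the bound $o((\log T)^{1+\varepsilon})$ for the algebra generated by planar convex sets. For general measurable sets we know of no improvement on Beck's theorem. In the plane, this leaves everything between $O(1)$ and $(\log T)^{3+\varepsilon}$ possible.

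Our purpose is to find the true order of the error. We prove the following.

\begin{theorem}\label{thm:two}
Let $f\in L^2(\bt^2)$ and $\vx\in\bt^2$. Then for almost every $\alpha\in\br$,
\[
\Delta_T(f,\alpha,\vx)=o\big(\sqrt{\log T}\,\log\log T\big).
\]
\end{theorem}

\begin{theorem}\label{thm:high}
Let $d\geq3$, and let $\psi:[1,\infty)\to[1,\infty)$ be nondecreasing with
\begin{equation}\label{eq:test}
\int_1^\infty\frac{dT}{T\,\psi(T)^{2d-2}}<\infty .
\end{equation}
Let $f\in L^2(\bt^d)$ and $\vx\in\bt^d$. Then for almost every $\alpha\in\br^{d-1}$,
\[
\Delta_T(f,\alpha,\vx)=o\big(T^{\frac{d-2}{2d-2}}\psi(T)\big).
\]
\end{theorem}

The null set of slopes has to depend on $\vx$. Indeed, a Besicovitch set containing a line of every direction projects to a null subset of the torus which contains a full orbit of every slope.

Both theorems are best possible, even for characteristic functions, and in fact for most of them. Let $\mathfrak M$ be the complete metric space of measurable subsets of $\bt^d$ modulo null sets, with distance $\lambda(S\triangle S')$.

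\begin{theorem}\label{thm:neg}
Let $\vx\in\bt^d$, and let $\Phi$ be a positive function of one of the following two kinds.
\begin{enumerate}
\item[(a)] $d=2$ and $\Phi(T)=o(\sqrt{\log T}\log\log T)$.
\item[(b)] $d\geq3$ and $\Phi(T)=T^{\frac{d-2}{2d-2}}\psi(T)$, where $\psi\geq1$ is nondecreasing and the integral in \eqref{eq:test} diverges.
\end{enumerate}
Then there is a measurable set $S\subset\bt^d$ such that
\[
\limsup_{T\to\infty}\frac{|\Delta_T(S,\alpha,\vx)|}{\Phi(T)}=\infty\qquad\text{for almost every }\alpha .
\]
The sets with this property are residual in $\mathfrak M$.
\end{theorem}

Two consequences follow at once.

\begin{corollary}
Let $d\geq2$. The bound $\Delta_T(S,\alpha,\vx)=O(T^{\frac{d-2}{2d-2}}(\log T)^{\gamma})$ holds for every measurable $S$ and almost every $\alpha$ if and only if $\gamma>1/(2d-2)$.
\end{corollary}

\begin{corollary}
Given a starting point, a generic measurable subset of $\bt^2$ is a bounded remainder set for almost no slope.
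\end{corollary}

So the results of Grepstad and Larcher do not extend to all measurable sets.

Let us describe the method. A second moment bound for a fixed $T$ gives a bound for all $T$ by the Rademacher--Menshov argument, but this costs a factor $\log T$, more than the whole error in Theorem \ref{thm:two}. Our main observation is that stopping the integral at time $T$ is a half-plane Fourier multiplier in the variables (starting point, slope). The supremum over $T$ is therefore a maximal directional Hilbert transform. On a single frequency band, a theorem of Lacey and Li \cite{ll} bounds it without any loss. In the plane, about $\log T$ bands matter, which accounts for $\sqrt{\log T}$. The factor $\log\log T$ comes from sums of partial quotients, as in Kesten's theorem on the discrepancy of $(k\alpha)$ \cite{kesten}. For the lower bounds we use random Fourier series. Truncating such a series to make it bounded is an idea of de Leeuw, Kahane and Katznelson \cite{dkk}.

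Section \ref{sec:upper} contains the maximal inequalities and the proofs of Theorems \ref{thm:two} and \ref{thm:high}. Theorem \ref{thm:neg} is proved in Section \ref{sec:lower}.

\section{Preliminaries and proofs of Theorems \ref{thm:two} and \ref{thm:high}}\label{sec:upper}

\subsection{Notation and continued fractions}
By translating $f$ we take $\vx=0$, and we write $\Delta_T(f,\alpha)$. We write $|\cdot|$ for the maximum norm, $\norm{\cdot}$ for the distance to the nearest integer point, and $e(t)=e^{2\pi it}$. The slope ranges over a fixed cube $U\subset\br^n$, and implied constants may depend on $d$ and $U$. The weak norm $\norm{g}_{2,\infty}=\sup_\mu\mu\,\lambda\{|g|>\mu\}^{1/2}$ is equivalent to a norm. It therefore satisfies Minkowski's inequality, for arbitrary sums and integrals, up to an absolute constant.

Points of $\bt^d$ are written $z=(u,y)\in\bt\times\bt^n$, and frequencies $k=(m,r)\in\bz\times\bz^n$. Thus $F(u,y)=\sum_rF_r(u)e(r\cdot y)$. For $j\geq0$, let $P_jF$ be the part of this sum with $2^j\leq|r|<2^{j+1}$. The substitution $y=u\alpha$ gives
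\begin{equation}\label{eq:cont}
\int_U\int_1^T|F(u,u\alpha)|^2\,du\,d\alpha\ll_T\norm F_2^2 .
\end{equation}
This justifies termwise integration of Fourier series along almost every line.

Suppose that $F$ is a trigonometric polynomial in $y$, that $v$ is a positive multiple of $(1,\alpha)$, and that $\ell>0$. Comparing an integral over $[a,b]$ with the mean of the integrals over $[a+s,b+s]$, $0\leq s\leq\ell$, we obtain
\begin{equation}\label{eq:smooth}
\begin{aligned}
\Big|\int_a^bF(z+uv)\,du\Big|&\leq2\max_{t\in\{a,b\}}\sup_{0\leq s\leq\ell}\Big|\int_t^{t+s}F(z+uv)\,du\Big|\\
&\quad+\sum_k|\hat F(k)|\min\Big(b-a,\frac1{|k\cdot v|}\Big)\min\Big(1,\frac1{\ell|k\cdot v|}\Big).
\end{aligned}
\end{equation}

For irrational $\alpha=[a_0;a_1,a_2,\ldots]$ with convergents $p_i/q_i$, put $\xi_i=q_i\alpha-p_i$. Then
\begin{equation}\label{eq:cf}
a_{i+1}\leq\frac1{q_i|\xi_i|}\leq a_{i+1}+2,\qquad q_{i+2}\geq2q_i,\qquad|\xi_{i+2}|\leq\tfrac12|\xi_i| .
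\end{equation}
Every reduced fraction with $q|q\alpha-p|<1/2$ is a convergent. We also need three metric facts. The first two are classical \cite{khinchin2}, and the third is due to Diamond and Vaaler \cite{dv}.

\begin{lemma}\label{lem:metric}
For almost every $\alpha\in\br$ the following hold.
\begin{enumerate}
\item[(i)] $q_i\leq4^i$ for all large $i$.
\item[(ii)] There is $c>0$ with $q\norm{q\alpha}\geq c/\log^2(q+2)$ for all $q\geq1$.
\item[(iii)] $\sum_{i=1}^Na_i=(1+o(1))N\log N/\log2+\vartheta_N\max_{1\leq i\leq N}a_i$, with $0\leq\vartheta_N\leq1$.
\end{enumerate}
\end{lemma}

\subsection{Maximal inequalities}
For a unit vector $\nu\in\br^2$, let $\mathcal H_\nu g(x)=\mathrm{p.v.}\int_\br g(x-t\nu)\,dt/t$.

\begin{theorem*}[Lacey and Li {\cite[Theorem 1.1]{ll}}]
Let $\zeta$ be a Schwartz function on $\br^2$ with spectrum in the Euclidean annulus of radii $1$ and $2$. Then $g\mapsto\sup_\nu|\mathcal H_\nu(\zeta*g)|$ maps $L^2(\br^2)$ into weak $L^2$.
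\end{theorem*}

The Fourier projection onto a half-plane bounded by a line through $0$ is a linear combination of the identity and some $\mathcal H_\nu$. By dilation and a finite partition of unity, any countable family $(\Pi_t)$ of such projections therefore satisfies
\begin{equation}\label{eq:ll}
\big\lVert\sup_t|\Pi_tg|\big\rVert_{2,\infty}\ll\norm g_2
\end{equation}
whenever $g$ has spectrum in $R/2\leq|\xi|\leq3R$ for some $R>0$.

In the next three statements, $R=2^j$, $F=P_jF\in L^2(\bt^d)$, $\ell$ is a positive integer, and
\[
H_\ell(y,\alpha)=\sup_{0\leq a\leq b\leq\ell}\Big|\int_a^bF(u,y+u\alpha)\,du\Big| .
\]
Since $F$ is periodic in $u$,
\begin{equation}\label{eq:shift}
H_{2\ell}(y-h\alpha,\alpha)\geq H_\ell(y,\alpha)\qquad(h=0,1,\ldots,\ell).
\end{equation}

\begin{proposition}\label{prop:max}
On $\bt^n\times U$ we have $\norm{H_\ell}_{2,\infty}\ll(\ell/R)^{1/2}\norm F_2$, uniformly over all translates of $U$.
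\end{proposition}

\begin{proof}
Splitting $F$ into $2n$ parts, relabelling coordinates and conjugating, we may assume that $R\leq r_1<2R$ on its spectrum. Freeze $y_i$ and $\alpha_i$ for $i\geq2$. The function $(u,y_1)\mapsto F(u,y_1,y_2+u\alpha_2,\ldots,y_n+u\alpha_n)$ on $[0,\ell]\times\bt$ has a squared norm whose mean over $y_2,\ldots,y_n$ is $\ell\norm F_2^2$. It thus suffices to prove the following one-dimensional statement. If $F\in L^2([0,\ell]\times\bt)$ has $y$-frequencies in $[R,2R)$, and $G_t(y,\alpha)=\int_0^tF(u,y+u\alpha)\,du$, then
\begin{equation}\label{eq:onedim}
\lambda\Big\{(y,\alpha):\sup_{t\leq\ell}|G_t(y,\alpha)|>\mu\Big\}\ll\frac{\norm F_2^2}{R\mu^2},
\end{equation}
where $\alpha$ is restricted to a bounded interval.

We first prove \eqref{eq:onedim} on $\br^2$, for $F\in L^2([0,\ell]\times\br)$ whose Fourier transform $\tilde F(u,\xi)$ in $y$ is supported in $R/2\leq\xi\leq3R$. Substituting $\eta=u\xi/\ell$ gives
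\[
G_t(y,\beta/\ell)=\iint_{0\leq\eta\leq t\xi/\ell}\frac\ell\xi\,\tilde F\Big(\frac{\ell\eta}\xi,\xi\Big)e(\xi y+\eta\beta)\,d\eta\,d\xi .
\]
Hence $g(y,\beta)=G_\ell(y,\beta/\ell)$ has spectrum in $R/2\leq|(\xi,\eta)|\leq3R$, and $\norm g_2^2\leq(2\ell/R)\norm F_2^2$. Moreover $G_t(y,\beta/\ell)$ is the projection of $g$ onto the half-plane $\eta\leq t\xi/\ell$. Apply \eqref{eq:ll} with rational $t$ and put $\beta=\ell\alpha$. This gives \eqref{eq:onedim}.

In the periodic case, take a Schwartz function $\phi$ with spectrum in $[-1/2,1/2]$ and $|\phi|\geq1$ on $[0,1]$. For an integer $L\geq1$, apply the result on $\br^2$ to $F(u,y)\phi(y/L)$, whose squared norm is $\ll L\norm F_2^2$. Its integrals equal $\phi(y/L)G_t(y,\alpha)+o(1)$ as $L\to\infty$, uniformly in $t$, $y$ and bounded $\alpha$. Restrict to $0\leq y\leq L$, divide by $L$, and let $L\to\infty$.
\end{proof}

This proposition concerns a random starting point. The next two lemmas remove the randomness when the orbit is well spread at the relevant scale.

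\begin{lemma}\label{lem:all}
On the set of $\alpha\in U$ such that $\norm{h\alpha}\geq1/R$ for $1\leq h\leq\ell$, we have
\[
\big\lVert\sup_yH_\ell(y,\cdot)\big\rVert_{2,\infty}\ll R^{(n-1)/2}\norm F_2 .
\]
\end{lemma}

\begin{proof}
Suppose that $\sup_yH_\ell(y,\alpha)>\mu$. Each integral in the definition of $H_\ell$ is a trigonometric polynomial in $y$ of degree less than $2R$. By Bernstein's inequality, $H_\ell(\cdot,\alpha)>\mu/2$ on a cube of side $1/(4\pi nR)$. The translates of this cube by $-h\alpha$, $0\leq h\leq\ell$, are disjoint. So by \eqref{eq:shift}, $H_{2\ell}(\cdot,\alpha)>\mu/2$ on a set of measure $\gg\ell R^{-n}$. Now apply Proposition \ref{prop:max} and Fubini's theorem.
\end{proof}

\begin{lemma}\label{lem:fixed}
Suppose that $\ell\leq T/2$ and $\delta:=T/(\ell R)\leq1$. Let $\mathcal G$ be the set of $\alpha\in U$ such that $\norm{r\cdot\alpha}\geq1/T$ for $0<|r|\leq1/\delta$. Then on $\mathcal G$, with $h$ ranging over integers,
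\[
\Big\lVert\max_{T\leq h\leq6T}H_\ell(h\alpha,\alpha)\Big\rVert_{2,\infty}\ll(T/R)^{1/2}\norm F_2 .
\]
\end{lemma}

\begin{proof}
Let $B=\{(y,\alpha):|y|\leq1/R,\ |\alpha|\leq1/(\ell R)\}$ and
\[
K(y,\alpha)=\lambda(B)^{-1}(1+R|y|+\ell R|\alpha|)^{-2n-1}.
\]
The integrals defining $H_{2\ell}$ have frequencies $O(R)$ in $y$ and $O(\ell R)$ in $\alpha$. They are reproduced by convolution with a fixed kernel which is $O(K)$. As $K$ changes by a bounded factor under translation by elements of $B$, the function $\tilde H=K*H_{2\ell}$ satisfies
\[
\tilde H(w+w')\geq c\,H_{2\ell}(w)\qquad(w'\in B)
\]
with $c>0$ depending only on $n$. Let $E$ be the set where $\tilde H>c\mu$ and $\alpha$ is within distance $1$ of $U$. By Proposition \ref{prop:max} and Minkowski's inequality, $\lambda(E)\ll\ell\norm F_2^2/(R\mu^2)$.

Let $A\subset\mathcal G$ be the set where the maximum in the lemma exceeds $\mu$. If $\alpha\in A$, then by \eqref{eq:shift} we have $(h\alpha,\alpha)+B\subset E$ for at least $\ell$ integers $h\in[T/2,6T]$. Therefore
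\begin{equation}\label{eq:cover}
\ell\,\lambda(B)\lambda(A)\ll\int_E\sum_{T/2\leq h\leq6T}\lambda\Big\{\alpha\in\mathcal G:|\alpha-\alpha'|\leq\frac\delta T,\ \norm{h\alpha-y}\leq\frac1R\Big\}\,dy\,d\alpha' .
\end{equation}
Since $\delta\leq1$, each summand is $O((TR)^{-n})$. If some summand is nonzero, fix $\alpha_0\in\mathcal G$ with $|\alpha_0-\alpha'|\leq\delta/T$. Every $h$ with a nonzero summand then satisfies $\norm{h\alpha_0-y}\leq13\delta$.

There are $O(T\delta^n)$ such $h$. To see this, use Fej\'er kernels to majorize the cube of radius $13\delta$ about $y$ by a nonnegative trigonometric polynomial of degree at most $1/\delta$ and mean $O(\delta^n)$. Evaluate it at $h\alpha_0$ and sum with weights $W(h/T)$, where $W\geq\chi_{[0,6]}$ is a Schwartz function with spectrum in $[-1,1]$. By Poisson summation and $\alpha_0\in\mathcal G$, only the constant term survives.

The integrand in \eqref{eq:cover} is thus $\ll T\delta^n(TR)^{-n}\ll T\lambda(B)$. It follows that $\lambda(A)\ll(T/\ell)\lambda(E)$, which is the claim.
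\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}
Here $n=1$, and we put $\sigma_j=\norm{P_jf}_2$. At time $h$ we treat the frequencies below and above $h^8$ separately. The low ones are controlled uniformly in the starting point. Let
\[
\Gamma_j(\alpha)=\sup\Big|\int_a^bP_jf(u,y+u\alpha)\,du\Big|,
\]
the supremum being over all $y$ and all integers $0\leq a<b$.

\begin{proposition}\label{prop:low}
For almost every $\alpha$ we have $\sum_{j\leq J}\Gamma_j(\alpha)=o(\sqrt J\log J)$.
\end{proposition}

\begin{proof}
Let $\ell_j=\lceil2^j/(j+1)^2\rceil$ and $Y_j(\alpha)=\sup_yH_{\ell_j}(y,\alpha)$, formed with $F=P_jf$. By \eqref{eq:smooth}, $\Gamma_j\leq2Y_j+Z_j$, where
\[
Z_j=\sum_{2^j\leq|r|<2^{j+1}}\sum_m|\hat f(m,r)|\min\Big(\frac1{|m+r\alpha|},\frac1{\ell_j|m+r\alpha|^2}\Big).
\]

\emph{The terms $Y_j$.} Let $\mathcal G_j$ be the set in Lemma \ref{lem:all} for $R=2^j$ and $\ell=\ell_j$. Its complement has measure $O(\ell_j2^{-j})$, so almost every $\alpha$ lies in $\mathcal G_j$ for all large $j$. Put $A_i^2=\sum_{2^i\leq j<2^{i+1}}\sigma_j^2$. By Lemma \ref{lem:all},
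\[
\Big\lVert\sum_{2^i\leq j<2^{i+1}}Y_j\chi_{\mathcal G_j}\Big\rVert_{2,\infty}\ll2^{i/2}A_i .
\]
Since $\sum A_i^2<\infty$, the Borel--Cantelli lemma shows that these sums are $o(2^{i/2})$ almost everywhere. Hence $\sum_{j\leq J}Y_j=o(\sqrt J)$.

\emph{The terms $Z_j$.} For coprime $p,q$ with $q\geq1$, put
\[
b_{p,q}^2=\sum_{l\neq0}|\hat f(-lp,lq)|^2,\qquad x_{p,q}=q|q\alpha-p|,\qquad\omega_{p,q}=\min\Big(\frac1{x_{p,q}},\frac{\Lambda_q}{x_{p,q}^2}\Big),
\]
where $\Lambda_q=\log^2(q+2)$. Note that $\sum b_{p,q}^2\leq\norm f_2^2$. If $(m,r)=l(-p,q)$ occurs in $Z_j$, then $\ell_j\gg q/\Lambda_q$, and the minimum in $Z_j$ is $O(q\,\omega_{p,q}/|l|)$. The Cauchy--Schwarz inequality in $l$ gives
\begin{equation}\label{eq:Z}
\sum_{j\leq J}Z_j\ll\sum_{q<2^{J+1}}\sum_pb_{p,q}\,q\,\omega_{p,q}.
\end{equation}
We need three estimates, each valid for almost every $\alpha$.

First, the term of any single convergent in \eqref{eq:Z} is $o(\sqrt J\log J)$. Indeed, for $\varepsilon>0$ and large $q$, the inequality $b_{p,q}/|q\alpha-p|>\varepsilon\sqrt{\log q}\log\log q$ defines an interval of length $2b_{p,q}/(\varepsilon q\sqrt{\log q}\log\log q)$ centred at $p/q$. Only $O(q)$ of these intervals meet $U$. Their total length is finite by Cauchy--Schwarz, because $\sum1/(q\log q(\log\log q)^2)$ converges. The Borel--Cantelli lemma gives the claim.

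Second, if $\sum'$ denotes the sum in \eqref{eq:Z} with at most one suitable convergent omitted, then
\begin{equation}\label{eq:trim}
{\sum}'\omega_{p,q}=O(J\log J).
\end{equation}
The pairs with $x_{p,q}<1/2$ are convergents of index at most $2J+3$. For them, \eqref{eq:trim} follows from \eqref{eq:cf} and Lemma \ref{lem:metric}(iii), on omitting the largest partial quotient. Now let $W\geq1/2$ be a power of two. The fractions with $2^j\leq q<2^{j+1}$ and $W\leq x_{p,q}<2W$ lie within $2W4^{-j}$ of $\alpha$ and are $4^{-j-1}$-separated. There are $O(W)$ of them, and they contribute $O(\min(1,(j+1)^2/W))$. Summing over $W$ and $j\leq J$ gives $O(J\log J)$.

Third,
\begin{equation}\label{eq:V}
\sum_{q<2^{J+1}}\sum_pb_{p,q}^2q^2\omega_{p,q}=o(\log J).
\end{equation}
By Lemma \ref{lem:metric}(ii) we may fix $c\in(0,1)$ and restrict to those $\alpha$ for which $x_{p,q}\geq c/\Lambda_q$ for all $p,q$. The integral of $q^2\omega_{p,q}$ over this set is at most
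\[
2\int_{c/\Lambda_q}^\infty\min(1/x,\Lambda_q/x^2)\,dx\ll_c\log\log(q+16).
\]
So $\sum_{p,q}b_{p,q}^2q^2\omega_{p,q}/\log\log(q+16)$ converges almost everywhere, and Kronecker's lemma gives \eqref{eq:V}.

By Cauchy--Schwarz, \eqref{eq:trim} and \eqref{eq:V} give $\sum'b_{p,q}q\,\omega_{p,q}=o(\sqrt J\log J)$. The first estimate takes care of the omitted term.
\end{proof}

For the high frequencies, let $h\geq2$ be an integer and put
\[
\varphi_{h,j}(\alpha)=\int_h^{h+1}P_jf(u,u\alpha)\,du,\qquad\varphi_h=\sum_{2^j\geq h^8}\varphi_{h,j}.
\]
The series converges in $L^2(U)$ by \eqref{eq:cont}.

\begin{proposition}\label{prop:highfreq}
For almost every $\alpha$ we have $\sum_hh|\varphi_h(\alpha)|^2<\infty$.
\end{proposition}

\begin{proof}
Let $\mathcal E_h$ be the set of $\alpha\in\br$ with $\norm{q\alpha}\geq h^{-4}$ for $1\leq q\leq h$. We first show that
\begin{equation}\label{eq:sieve}
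\sum_{h^8\leq2^j}h\int_{\mathcal E_h}|\varphi_{h,j}|^2\,d\alpha\ll\sigma_j^2 .
\end{equation}
We have $\varphi_{h,j}(\alpha)=\tau(h\alpha,\alpha)$, where $\tau(y,\alpha)=\int_0^1P_jf(u,y+u\alpha)\,du$. So the left side of \eqref{eq:sieve} equals
\[
\int_0^1\sum_{h^8\leq2^j}\ \sum_{\substack{\alpha\in\mathcal E_h\\h\alpha\equiv y\ (\mathrm{mod}\ 1)}}|\tau(y,\alpha)|^2\,dy .
\]
For fixed $y$, let $(h,\alpha)$ and $(h',\alpha')$ be two different pairs in this sum. If $h'=h$, then $|\alpha-\alpha'|\geq1/h$. If $h'<h$, then
\[
h^{-4}\leq\norm{(h-h')\alpha}=\norm{h'(\alpha'-\alpha)}\leq h|\alpha-\alpha'|.
\]
The points $\alpha$ are therefore $2^{-j}$-separated. The function $\tau(y,\cdot)$ has spectrum in $[-2^{j+1},2^{j+1}]$, so by the Plancherel--P\'olya inequality the double sum is $\ll2^j\int_\br|\tau(y,\alpha)|^2d\alpha$. Finally,
\[
\int_0^1\int_\br|\tau|^2\,d\alpha\,dy=\sum_{2^j\leq|r|<2^{j+1}}\frac{\norm{f_r}_2^2}{|r|}\leq2^{-j}\sigma_j^2 ,
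\]
which proves \eqref{eq:sieve}. Plancherel's theorem for each $r$ and the triangle inequality also give $\norm{\varphi_{h,j}}_{L^2(\br)}\ll\sigma_j$.

To sum over $j$, we use the weight
\[
w_h(\alpha)=\prod_{q=1}^h\big(1-\cos^{2h^5}(\pi q\alpha)\big).
\]
It is a trigonometric polynomial of degree at most $h^7$, with values in $[0,1]$. Outside $\mathcal E_h$ we have $w_h\leq\pi^2h^{-3}$. For almost every $\alpha$, Lemma \ref{lem:metric}(ii) gives $\norm{q\alpha}\gg h^{-2}$ for $q\leq h$, and hence $w_h(\alpha)\to1$.

If $2^j\geq h^8$, the spectrum of $w_h\varphi_{h,j}$ lies in $h2^{j-1}\leq|\xi|\leq h2^{j+2}$. For fixed $h$ these sets have bounded overlap. Consequently
\[
\sum_hh\int_U|w_h\varphi_h|^2\ll\sum_h\sum_{2^j\geq h^8}h\Big(\int_{\mathcal E_h}|\varphi_{h,j}|^2+h^{-6}\sigma_j^2\Big)\ll\norm f_2^2 ,
\]
and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
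By linearity we may assume that $f\geq0$. Then $\int_1^Tf(X(t))\,dt$ is monotone in $T$, so it is enough to consider integers $T$. The terms with $r=0$ do not contribute to $\Delta_T$. Thus
\[
\Delta_T(f,\alpha)-\Delta_2(f,\alpha)=\sum_{2^j<T^8}\ \sum_{\substack{2\leq h<T\\h^8>2^j}}\varphi_{h,j}(\alpha)+\sum_{2\leq h<T}\varphi_h(\alpha).
\]
In the first term, the inner sum runs over an interval of integers and is at most $\Gamma_j$ in absolute value. By Proposition \ref{prop:low}, this term is $o(\sqrt{\log T}\log\log T)$. The second term is $O(\sqrt{\log T})$ by Proposition \ref{prop:highfreq} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:high}}
Now $n\geq2$. It helps to vary the speed as well as the slope, so let
\[
V=\{s(1,\alpha):1\leq s\leq2,\ \alpha\in U\}\subset\br^d .
\]
The image of Lebesgue measure on $V$ under $v\mapsto k\cdot v$ has density $O(1/|k|)$. If $k$ and $k'$ are not parallel, its image under $v\mapsto(k\cdot v,k'\cdot v)$ has density $O(1/|k\wedge k'|)$. For $k\neq0$, let $k_0$ be a primitive integer vector parallel to $k$.

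\begin{lemma}\label{lem:count}
Let $k\neq0$ and $\delta>0$. There are $O(|k|(\delta+\delta^n))$ integer vectors $k'$, not parallel to $k$, with $|k'|\leq3|k|$ and $\operatorname{dist}(k',\br k)\leq\delta$.
\end{lemma}

\begin{proof}
Number the coordinates so that $|k_1|=|k|$, and put $q=k_1'$. Then $|k_i'-qk_i/k_1|\leq2\delta$ for all $i$. This settles the case $\delta\geq1/4$. If $\delta<1/4$, then $q$ determines $k'$, and $0<\norm{qk_i/k_1}\leq2\delta$ for some $i$. Let $D$ be the reduced denominator of $k_i/k_1$. Modulo $1$, at most $4\delta D$ nonzero multiples of $1/D$ lie within $2\delta$ of $0$. Each of them equals $qk_i/k_1$ for $O(|k|/D)$ values of $q$.
\end{proof}

\begin{lemma}\label{lem:second}
Let $F\in L^2(\bt^d)$ have mean zero, let $T\geq1$, and let $M$ be a power of two. Then
\[
\int_V\max_{i\leq M}\Big|\int_T^{T+iT/M}F(uv)\,du\Big|^2dv\ll\sum_k|\hat F(k)|^2\Big(\log^2(2M)\Big(\frac T{|k|}+1\Big)+\frac T{|k_0|}\Big).
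\]
\end{lemma}

\begin{proof}
We may assume that $F$ is a trigonometric polynomial. Let $I\subset[T,2T]$ be an interval. Majorize $\chi_V$ by a Schwartz function with spectrum in the unit ball, expand the square, and use $2|ab|\leq|a|^2+|b|^2$. This gives
\[
\int_V\Big|\int_IF(uv)\,du\Big|^2dv\ll\sum_k|\hat F(k)|^2\sum_{k'}\lambda\{(u,u')\in I^2:|uk-u'k'|\leq1\}.
\]
Each of these measures is at most $2|I|/|k|$. It vanishes unless $|k'-sk|\leq1/T$ for some $s$ with $|s-1|\leq|I|/T$. This allows $O(1+|I||k|/(T|k_0|))$ vectors $k'$ parallel to $k$, and by Lemma \ref{lem:count} it allows $O(|k|/T)$ others. The inner sum is therefore
\[
\ll\frac{|I|}{|k|}+\frac{|I|^2}{T|k_0|}+\frac{|I|}T .
\]
Summed over the $2^\nu$ dyadic subintervals of $[T,2T]$ of length $2^{-\nu}T$, this becomes $T/|k|+2^{-\nu}T/|k_0|+1$. Each interval $[T,T+iT/M]$ is a union of such intervals, at most one for each $\nu\leq\log_2M$. The triangle inequality in $L^2(V)$ completes the proof.
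\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
We may assume that $f\geq0$ and, replacing $\psi(T)$ by $\min(\psi(T),\log(eT))$, that $\psi(T)\leq\log(eT)$. Constants may now depend on $f$ and $\psi$. Put $\Phi(T)=T^{(n-1)/2n}\psi(T)$. Below, $T$ runs over large powers of two and $L=\log T$. By \eqref{eq:test} and monotonicity,
\[
\sum_T\psi(T)^{-2n}<\infty,\qquad\psi(T)\gg L^{1/2n}.
\]
For $v\in V$, let $D(F)$ be the maximum of $|\int_T^hF(uv)\,du|$ over integers $h\in[T,2T]$. It suffices to prove that
\begin{equation}\label{eq:goal}
D(f-\hat f(0))=o(\Phi(T))\quad\text{for almost every }v\in V .
\end{equation}
Indeed, for almost every $\alpha$, \eqref{eq:goal} then holds for some speed $s$. Summing over dyadic blocks gives the theorem at the times $sh$ with $h$ an integer, and $f\geq0$ gives it at all times.

By the Borel--Cantelli lemma, a sequence of functions is $o(\Phi(T))$ almost everywhere if their $L^1$ norms are $O(\Phi(T)/L^2)$. The same is true if their weak $L^2$ norms are $O(\varepsilon_T\Phi(T))$ with $\sum_T\varepsilon_T^2<\infty$. We may also discard a set of measure $O(L^{-2})$ for each $T$.

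For $Q=1,2,4,\ldots$, put $T_Q=Q^n\psi(Q)^{2n}$. Let $V_c$ be the set of $v\in V$ such that
\begin{equation}\label{eq:Vc}
|k\cdot v|\geq c/T_Q\qquad\text{whenever }Q\leq|k|<2Q .
\end{equation}
Then $\lambda(V\setminus V_c)\ll c\sum_Q\psi(Q)^{-2n}\ll c$. So we may fix $c>0$ and work on $V_c$, with constants depending on $c$. Let $\mathcal P$ contain one vector from each pair $\pm k$ of primitive vectors. For $k\in\mathcal P$, put $b_k(F)^2=\sum_{l\neq0}|\hat F(lk)|^2$.

Let $R_0=T^{1/n}$ and $R_\pm=R_0L^{\pm6}$. We write $f-\hat f(0)=F_1+\cdots+F_5$, where the parts contain the following frequencies $k=(m,r)\neq0$:
\[
\begin{array}{ll}
F_1:\ |k|\leq R_+,\ |r|<R_-;&\\
F_2:\ |k|>R_+,\ |k_0|\leq R_0;&F_3:\ |k|>R_+,\ |k_0|>R_0;\\
F_4:\ |k|\leq R_+,\ |r|\geq R_-,\ |k_0|>R_0;\quad&F_5:\ |k|\leq R_+,\ |r|\geq R_-,\ |k_0|\leq R_0 .
\end{array}
\]

\emph{The part $F_1$.} We have $D(F_1)\leq\sum|\hat F_1(k)|\min(T,1/|k\cdot v|)$. Therefore
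\[
\norm{D(F_1)}_1\ll L\Big(\sum_{k\neq0,\ |r|<R_-}|k|^{-2}\Big)^{1/2}\ll LR_-^{(n-1)/2}\leq\Phi(T)/L^2 .
\]

\emph{The part $F_2$.} Here $k=lk_0$ with $|l|>L^6$. By Cauchy--Schwarz in $l$,
\[
D(F_2)\ll L^{-3}\sum_{k\in\mathcal P,\ |k|\leq R_0}\frac{b_k(f)}{|k\cdot v|}.
\]
On $V_c$ all these denominators exceed $T^{-2}$. Hence
\[
\norm{D(F_2)}_1\ll L^{-2}\sum_{k\in\mathcal P,\ |k|\leq R_0}\frac{b_k(f)}{|k|}\ll L^{-2}R_0^{(n-1)/2}\leq\Phi(T)/L^2 .
\]

\emph{The part $F_3$.} Lemma \ref{lem:second} with $M=T$ gives
\[
\frac{\norm{D(F_3)}_2^2}{\Phi(T)^2}\ll L^{-4}+\sum_{|k_0|>T^{1/n}}|\hat f(k)|^2\,\frac{T^{1/n}}{|k_0|},
\]
and the right side is summable over $T$.

\emph{Short intervals for $F_4$ and $F_5$.} Put
\[
\varepsilon_T=\frac{\log L}{\psi(T)}\norm{F_4+F_5}_2 .
\]
A given frequency $k$ occurs in $F_4+F_5$ for $O(\log\log|k|)$ values of $T$, all with $L\asymp\log|k|$. Since $(\log L)^3/\psi(T)^2$ is bounded, $\sum_T\varepsilon_T^2<\infty$.

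Let $M$ be a power of two with $L^{6n+2}\leq M<2L^{6n+2}$, and let $\ell=T/M$. For $F=F_4$ or $F_5$, let $\Omega(F)$ be the supremum of $|\int_IF(uv)\,du|$ over intervals $I\subset[T,3T]$ with $|I|\leq\ell$. We discard those $v=s(1,\alpha)$ for which
\begin{itemize}
\item $\norm{h\alpha}<2/R_-$ for some $1\leq h\leq3\ell$, or
\item $\norm{r\cdot\alpha}<1/T$ for some $0<|r|\leq3R_+/M$.
\end{itemize}
Their measure is $\ll\ell R_-^{-n}+(R_+/M)^n/T\ll L^{-2}$.

The function $F$ is a sum of $O(\log L)$ pieces $P_jF$ with $R_-/2<2^j\leq R_+$. For each piece, $\Omega(P_jF)\leq\max_{T\leq h\leq6T}H_{3\ell}(h\alpha,\alpha)$. Apply Lemma \ref{lem:all} if $2^j\leq R_0$, and Lemma \ref{lem:fixed} otherwise, with $3\ell$ in place of $\ell$. In both cases the weak norm is $\ll T^{(n-1)/2n}\norm F_2$. Thus, on the remaining set,
\begin{equation}\label{eq:short}
\norm{\Omega(F_4)}_{2,\infty}+\norm{\Omega(F_5)}_{2,\infty}\ll\varepsilon_T\Phi(T).
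\end{equation}

\emph{The part $F_4$.} At a cost of $\Omega(F_4)$, we may restrict $h$ to $T+\ell\bz$ in $D(F_4)$. By Lemma \ref{lem:second}, the restricted maximum has $L^2$ norm
\[
\ll(T/R_0)^{1/2}\log M\,\norm{F_4}_2\ll\varepsilon_T\Phi(T).
\]

\emph{The part $F_5$.} By \eqref{eq:smooth} and Cauchy--Schwarz over the multiples of each primitive vector,
\[
D(F_5)\ll\Omega(F_5)+\sum_{Q\leq R_0}X_Q,\qquad X_Q=\sum_{k\in\mathcal P,\ Q\leq|k|<2Q}b_k(F_5)\,w(k\cdot v),
\]
where
\[
w(\xi)=\min\big((T/|\xi|)^{1/2},\ |\xi|^{-1},\ \ell^{-1}\xi^{-2}\big),\qquad\int_\br w\ll\log M .
\]
We expand $\int_{V_c}X_Q^2$. For $k\neq k'$,
\[
\int_Vw(k\cdot v)w(k'\cdot v)\,dv\ll\frac{\log^2M}{|k\wedge k'|}.
\]
We have $|k\wedge k'|\asymp Q\operatorname{dist}(k',\br k)$, and this distance lies between constant multiples of $1/Q$ and $Q$. Lemma \ref{lem:count}, applied with dyadic $\delta$, therefore gives
\[
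\sum_{k'\neq k}|k\wedge k'|^{-1}\ll\log(2Q)+Q^{n-1}\ll Q^{n-1}.
\]
So the off-diagonal terms contribute $O(Q^{n-1}\log^2M\,\norm{F_5}_2^2)$.

For the diagonal terms we use \eqref{eq:Vc} and $1/Q\leq T_Q^{-1/n}\psi(T)^2$. We find
\[
\int_{V_c}w(k\cdot v)^2dv\ll
\begin{cases}
T_Q/Q\leq\Phi(T)^2(T_Q/T)^{(n-1)/n},&T_Q\leq T,\\[2pt]
(T/Q)\log(2T_Q/T)\leq\Phi(T)^2(T/T_Q)^{1/n}\log(2T_Q/T),&T_Q>T .
\end{cases}
\]
Both bounds are $O(\Phi(T)^2\theta_{T,Q}^2)$, where $\theta_{T,Q}=\min(T/T_Q,T_Q/T)^{1/4n}$. Let $B_Q^2$ be the sum of $b_k(f)^2$ over $k\in\mathcal P$ with $Q\leq|k|<2Q$. Then
\[
\Big\lVert\sum_{Q\leq R_0}X_Q\Big\rVert_{L^2(V_c)}\ll\Phi(T)\Big(\varepsilon_T+\sum_Q\theta_{T,Q}B_Q\Big).
\]
Since $T_{2Q}\geq2T_Q$, the matrix $(\theta_{T,Q})$ has bounded row and column sums. As $\sum B_Q^2<\infty$, the last bracket is square-summable over $T$. Together with \eqref{eq:short}, this proves \eqref{eq:goal}.
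\end{proof}

\section{Proof of Theorem \ref{thm:neg}}\label{sec:lower}
We may assume that $\vx=0$ and $\Phi\geq1$. For a positive integer $N$, let $E_N(F)$ be the set of $\alpha$ such that $|\Delta_T(F,\alpha)|\leq N\Phi(T)$ for all integers $T\geq N$. We first reduce the theorem to the construction of a small continuous function with a large error.

\begin{lemma}\label{lem:baire}
Suppose that for every cube $U$, every $N$ and every $\eta>0$ there is a continuous real function $F$ with $|F|\leq\eta$ and $\lambda(U\cap E_N(F))<\eta$. Then the conclusion of Theorem \ref{thm:neg} holds.
\end{lemma}

\begin{proof}
Let $U=[-N,N]^n$, and let $\mathfrak O_N$ consist of the sets $S$ with $\lambda(U\cap E_N(\chi_S))<1/N$. If $S$ lies in every $\mathfrak O_N$, then the upper limit in the theorem is infinite almost everywhere. By \eqref{eq:cont}, each $\Delta_T(S,\cdot)$ depends continuously on $S$ in the sense of convergence in measure. Hence $\mathfrak O_N$ is open. By Baire's theorem it remains to show that it is dense.

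Let $S_0\in\mathfrak M$ and $0<\eta<1/(6N)$. Using Fej\'er means, choose a trigonometric polynomial $f_0$ with $\eta\leq f_0\leq1-\eta$ and $\norm{f_0-\chi_{S_0}}_1\leq2\eta$. Its error is bounded in $T$ for almost every $\alpha$. So there is an integer $A$ with $\sup_T|\Delta_T(f_0,\alpha)|\leq A$ outside a subset of $U$ of measure $\eta$. Take $F$ from the hypothesis, with $N+A$ in place of $N$. Then $f=f_0+F$ satisfies
\[
0\leq f\leq1,\qquad\norm{f-\chi_{S_0}}_1\leq3\eta,\qquad\lambda(U\cap E_N(f))<2\eta .
\]

Divide $\bt^d$ into cubes of side $\delta$. Form a random set $S$ by including each cube independently, with probability equal to the value of $f$ at its centre. Up to time $T$, an orbit spends time at most $(T+1)\delta$ in any one cube. The variance of its total time in $S$ is therefore at most $T(T+1)\delta$, and the variance of $\lambda(S)$ is at most $\delta^d$. Thus $\Delta_T(S,\alpha)\to\Delta_T(f,\alpha)$ in probability as $\delta\to0$, for every $T$ and $\alpha$. Also $\mathbb E\lambda(S\triangle S_0)\to\norm{f-\chi_{S_0}}_1$. By Fubini's theorem and dominated convergence,
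\[
\mathbb E\big[\lambda(U\cap E_N(\chi_S))+\lambda(S\triangle S_0)\big]<6\eta
\]
for small $\delta$. So some $S\in\mathfrak O_N$ lies within $6\eta$ of $S_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}(a)]
Fix $U$, $N$ and $\eta$, and put $v=(1,\alpha)$. For a large integer $J$, let $\mathcal K$ be the set of $k=(m,r)$ with $r\geq1$ and $|k|\leq2^J$. Define
\[
G(z)=\frac1{\sqrt J}\sum_{k\in\mathcal K}\frac{\cos2\pi(k\cdot z+\theta_k)}{|k|},
\]
where the $\theta_k$ are independent and uniform on $[0,1]$. Since $\sum_{\mathcal K}|k|^{-2}\ll J$, we have $\mathbb E\norm G_4^4\ll1$. We claim that there is $c=c(U)>0$ such that
\begin{equation}\label{eq:big}
\sup_{2^{3J}\leq T\leq2^{4J}}|\Delta_T(G,\alpha)|\geq c\sqrt J\log J
\end{equation}
for all $(\alpha,\theta)$, $\alpha\in U$, outside a set whose measure tends to $0$ as $J\to\infty$.

Let $B=J\sqrt{\log J}$. For each $k\in\mathcal K$, either $|k\cdot v|\geq|k|/2$ throughout $U$, or $r\gg|k|$. In the second case the distribution of $|k||k\cdot v|$ has density $O(|k|^{-2})$. It follows that
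\[
\int_U\sum_{k\in\mathcal K}\min\big(1,(B|k||k\cdot v|)^{-2}\big)\,d\alpha\ll J/B\to0 .
\]
Outside a set of $\alpha$ of measure $o(1)$, we therefore have
\begin{equation}\label{eq:var}
\sum_{k\in\mathcal K}(|k||k\cdot v|)^{-2}\leq B^2,\qquad\text{and hence}\qquad\min_{k\in\mathcal K}|k\cdot v|\geq2^{-2J}.
\end{equation}
By Lemma \ref{lem:metric}(i) and (iii), we may also assume that $k_i=(-p_i,q_i)\in\mathcal K$ for $1\leq i\leq J/3$, and that the corresponding $a_{i+1}$ add up to at least $\frac13J\log J$. Let $I$ consist of those of these indices which lie in one residue class modulo $8$, chosen so that $\sum_{i\in I}a_{i+1}\geq\frac1{24}J\log J$. By \eqref{eq:cf}, the numbers $|\xi_i|$, $i\in I$, decrease by a factor of at least $16$ at each step.

For either choice of sign, the condition
\[
\pm\operatorname{sgn}(\xi_i)\sin2\pi(t\xi_i+\theta_{k_i})\geq\tfrac12
\]
holds on a subinterval of length $1/(3|\xi_i|)$ of any interval of length $2/|\xi_i|$. We take nested intervals, starting with the smallest $|\xi_i|$. This produces times $t_\pm\in[2^{3J},2^{4J}]$ at which the condition holds for all $i\in I$. They depend only on $\alpha$ and on the phases $\theta_{k_i}$, $i\in I$.

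Now consider $\Delta_{t_+}(G,\alpha)-\Delta_{t_-}(G,\alpha)$. By \eqref{eq:cf}, the frequencies $k_i$, $i\in I$, contribute at least
\[
\frac1{2\pi\sqrt J}\sum_{i\in I}\frac1{|k_i||\xi_i|}\gg\frac1{\sqrt J}\sum_{i\in I}a_{i+1}\gg\sqrt J\log J .
\]
Given $\alpha$ and these phases, the contribution of the other frequencies has mean zero. By \eqref{eq:var}, its variance is at most $B^2/J=J\log J$. Chebyshev's inequality now proves \eqref{eq:big}.

For each large $J$ we can thus fix the phases so that $\norm G_4\ll1$ and \eqref{eq:big} holds outside a subset of $U$ of measure less than $\eta/2$. For $\sigma>0$, let $F=\max(-\eta,\min(\eta,\sigma G))$. Then $|F-\sigma G|\leq\sigma^2G^2/\eta$, and so
\[
\norm{F/\sigma-G}_2\ll\sigma/\eta .
\]
By Theorem \ref{thm:two}, the maximal function
\[
\mathcal Mg(\alpha)=\sup_{T\geq16}\frac{|\Delta_T(g,\alpha)|}{\sqrt{\log T}\log\log T}
\]
is finite almost everywhere for every $g\in L^2(\bt^2)$. By \eqref{eq:cont} and Banach's continuity principle \cite[Chapter 1]{garsia}, $\mathcal Mg\to0$ in measure on $U$ as $\norm g_2\to0$. We can therefore choose $\sigma$, independently of $J$, so that $\mathcal M(F/\sigma-G)\leq c/8$ outside a set of measure $\eta/2$.

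For large $J$, outside a subset of $U$ of measure less than $\eta$, we now have
\[
|\Delta_T(F,\alpha)|\geq\tfrac12\sigma c\sqrt J\log J
\]
for some $T\in[2^{3J},2^{4J}]$. Rounding $T$ to an integer changes the left side by at most $2\eta$. On this range $\Phi(T)=o(\sqrt J\log J)$. So for large $J$, the function $F$ satisfies the hypothesis of Lemma \ref{lem:baire}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}(b)]
Put
\[
\psi_i=\psi(2^i),\qquad D_i=\sum_{i'\leq i}\psi_{i'}^{-2n},\qquad g_i=\psi_i^{-2n}/D_i,\qquad\rho_i=(2^ig_i)^{1/n}.
\]
Since $D_i\to\infty$, the Abel--Dini theorem gives
\[
\sum_ig_i=\infty,\qquad\sum_ig_i^{1+1/n}\psi_i^2=\sum_i\psi_i^{-2n}D_i^{-1-1/n}<\infty .
\]
In particular $(\rho_i)$ is unbounded. Let $T(q)$ be the least $2^i$ with $\rho_i\geq q$. Then $T(q)$ is nondecreasing and tends to infinity, and $2/T(q)\geq\sum_{\rho_i\geq q}2^{-i}$. Hence
\begin{align}
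\sum_q\frac{q^{n-1}}{T(q)}&\gg\sum_i\frac{\rho_i^n-1}{2^i}=\infty,\label{eq:div}\\
\sum_qq^n\frac{\Phi(T(q))^2}{T(q)^2}&\leq\sum_i\rho_i^{n+1}\frac{\Phi(2^i)^2}{4^i}=\sum_ig_i^{1+1/n}\psi_i^2<\infty .\label{eq:conv}
\end{align}
The Khintchine--Groshev theorem (see \cite{bv}) states that if $\phi\geq0$ is nonincreasing and $\sum q^{n-1}\phi(q)=\infty$, then for almost every $\alpha$ there are infinitely many $r\in\bz^n$ with $\norm{r\cdot\alpha}<\phi(|r|)$. So by \eqref{eq:div}, for almost every $\alpha$ the inequality
\begin{equation}\label{eq:res}
|m+r\cdot\alpha|<\frac1{6T(|r|)}
\end{equation}
has infinitely many solutions. For $\alpha\in U$, these satisfy $|m|\leq A|r|$ with $A=A(U)$.

Fix $U$, $N$ and $\eta$. Let $\sigma>0$ be small and $B$ large, and put $\beta_k=B\,\Phi(T(|r|))/T(|r|)$. Let $\mathcal K$ be the set of $k=(m,r)$ with $K\leq|r|\leq K'$ and $|m|\leq A|r|$. By \eqref{eq:conv} we can choose $K$ so that $\sum_{\mathcal K}\beta_k^2\leq\sigma^2$ for every $K'$, and $T(K)\geq\max(N,2)$. We then choose $K'$ so that \eqref{eq:res} has a solution in $\mathcal K$ for all $\alpha\in U$ outside a set of measure $\eta/2$. With independent standard Gaussian variables $\gamma_k$, define
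\[
G(z)=\sum_{k\in\mathcal K}\beta_k\gamma_k\cos(2\pi k\cdot z),\qquad F=\eta\sin G .
\]

Fix $\alpha$ with a solution $k\in\mathcal K$, and let $T=T(|r|)$. Write $G=G_0+\beta_k\gamma_k\cos(2\pi k\cdot z)$. The variable
\[
Y=\frac1{T-1}\int_1^T|G_0(u,u\alpha)|\,du+\int_{\bt^d}|G_0|\,d\lambda
\]
is independent of $\gamma_k$ and has mean at most $2\sigma$. By \eqref{eq:res}, $\cos(2\pi k\cdot z)\geq1/2$ along the orbit up to time $T$. This function has mean zero on $\bt^d$, and $|1-\cos G|\leq|G_0|+\sigma|\gamma_k|$. Therefore
\[
\frac{\partial}{\partial\gamma_k}\Delta_T(F,\alpha)\geq\eta\beta_k(T-1)\Big(\frac12-Y-2\sigma|\gamma_k|\Big).
\]
If $Y\leq1/8$, this is at least $\eta B\Phi(T)/8$ throughout the interval $|\gamma_k|\leq1/(16\sigma)$. Within that interval, $|\Delta_T(F,\alpha)|\leq N\Phi(T)$ can then hold only on a set of length $16N/(\eta B)$. The events $Y>1/8$ and $|\gamma_k|>1/(16\sigma)$ each have probability at most $16\sigma$. Hence
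\[
\mathbb P\big(\alpha\in E_N(F)\big)\leq32\sigma+\frac{16N}{\eta B}.
\]
Choose $\sigma$ and $B$ so that the right side is less than $\eta/(2\lambda(U))$. By Fubini's theorem, some realization of $F$ has $\lambda(U\cap E_N(F))<\eta$. Lemma \ref{lem:baire} completes the proof.
\end{proof}

\end{document}
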